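# A sharp threshold for the coarse Baum–Connes conjectures on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the coarse disjoint union of independent random connected $d$-regular graphs on $a_n\to\infty$ vertices. We prove that the maximal coarse Baum–Connes conjecture holds almost surely for $X$ if $\sum a_n^{-k}<\infty$ for some $k$, and fails almost surely otherwise. In the first case $X$ has a fibred coarse embedding into Hilbert space, and we determine exactly which subspaces of $X$ satisfy the reduced conjecture. In the second case every coarse disjoint union of finite connected graphs of bounded degree is a coarse retract of $X$. We also show that asymptotic embeddability does not imply fibred coarse embeddability.

## 1. Introduction

For a bounded geometry metric space $Y$, let $\mu_Y$ and $\mu_Y^{\max}$ be the coarse assembly maps from $\lim_R K_*(P_R(Y))$ to $K_*(C^*(Y))$ and $K_*(C^*_{\max}(Y))$.

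Fix $d\ge3$ and integers $a_n>d$ with $da_n$ even and $a_n\to\infty$. Choose the graphs $G_n$ independently and uniformly among the connected simple $d$-regular graphs on $\{1,\dots,a_n\}$. Let $X=\bigsqcup G_n$ be their coarse disjoint union.

### Previous results

Building on work of Mendel and Naor [MN], Willett [W, Theorems 1.3 and 1.5] proved that if
$$\sum_n a_n^{-1+r}<\infty\quad\text{for some }r>0,\tag{W}$$
then almost surely $\mu_X$ is injective but not surjective, $\mu_X^{\max}$ is an isomorphism, and $(G_n)$ is an asymptotically embeddable expander. To my knowledge this is the best previous result for random graphs. It excludes the basic case of one graph of each admissible size, and even $a_n\approx n(\log n)^{100}$.

Willett left the following questions open.

1. Is a growth condition necessary (footnote to Theorem 1.3)?
2. Does $X$ almost surely have a fibred coarse embedding into Hilbert space (Remark 5.4)?
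3. Is asymptotic embeddability preserved by finite unions (Remark 3.11)?
4. Can the implications "fibred coarsely embeddable $\Rightarrow$ asymptotically embeddable $\Rightarrow$ boundary Haagerup" be reversed (Remark 5.4)?

Alekseev and Biz [AB] reversed the second implication in Question 4. We answer the remaining questions.

### New results

Consider the condition
$$\sum_n a_n^{-k}<\infty\quad\text{for some }k\in\mathbb N.\tag{P}$$
It holds for every strictly increasing sequence, and for $a_n\approx n^\varepsilon$ with any $\varepsilon>0$. Call $W$ a *coarse retract* of $X$ if there are coarse maps $W\to X\to W$ whose composite is the identity.

**Theorem A.**

**(1)** *Suppose (P) holds. Then almost surely $(G_n)$ is an expander, $X$ has a fibred coarse embedding into Hilbert space, and the following hold simultaneously for all infinite subspaces $Y\subseteq X$.*

* *(a) $\mu_Y$ is injective and $\mu_Y^{\max}$ is an isomorphism.*
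* *(b) These are equivalent: (i) $|Y\cap G_n|/a_n\to0$; (ii) $Y$ has asymptotic dimension at most $1$; (iii) $Y$ coarsely embeds into Hilbert space; (iv) $\mu_Y$ is surjective.*

**(2)** *Suppose (P) fails. Then almost surely every coarse disjoint union of finite connected graphs of uniformly bounded degree is a coarse retract of $X$. Consequently:*

* *(a) Neither $\mu_X$ nor $\mu_X^{\max}$ is surjective, and $X$ is neither asymptotically nor fibred coarsely embeddable.*
* *(b) Neither $\mu_X$ nor $\mu_X^{\max}$ is rationally injective.*

Statement (2b) uses the recent counterexamples to the coarse Novikov conjecture in the preprints [O1, O2]. Nothing else here depends on them.

Willett does not condition on connectedness. Under (W), or for strictly increasing $(a_n)$, this changes almost surely only finitely many terms, by Lemma 1 below. So his theorem is the special case of (1) in which (W) holds and $Y=X$.

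Statement (1b) is new even under (W). Property A for zero-density subspaces also arises in the ideal theory of uniform Roe algebras [GQW].

**Theorem B.**

**(1)** *Asymptotic embeddability is preserved by finite unions.*

**(2)** *For every $d\geq 3$ there is a sequence of finite connected $d$-regular graphs that is asymptotically embeddable but has no fibred coarse embedding into Hilbert space.*

By [W, Lemma 5.3], the example in (2) has an a-T-menable boundary groupoid. So the converse of Finn-Sell's theorem [F, Theorem 1] is false.

## 2. Definitions and quoted results

For a vertex set $S$, let $e(S)$ be the number of edges inside $S$, and $\partial S$ the set of edges leaving it. A connected graph with $v$ vertices and $e$ edges has *cycle rank* $e-v+1$.

We use standard facts about kernels [BHV]. Tree metrics are of (conditionally) negative type. If $K$ is of negative type, then $\exp(-tK)$ is of positive type for $t>0$ (Schoenberg). A group-invariant kernel of negative type has the form $\|f(x)-f(y)\|^2$, with $f$ equivariant for an affine isometric action on a Hilbert space.

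Below, $\rho_\pm$ denote non-decreasing functions tending to infinity.

**Definition** [W]. A sequence $(X_n)$ of finite metric spaces is *asymptotically embeddable* if there are $\rho_\pm\ge 0$, numbers $R_n\to\infty$, and symmetric kernels $K_n$ on $X_n$ vanishing on the diagonal, such that
$$\rho_-(\operatorname{dist}(x,y))\le K_n(x,y)\le\rho_+(\operatorname{dist}(x,y))$$
and $K_n$ is of negative type on every subset of diameter at most $R_n$.

**Definition** [CWY]. A *fibred coarse embedding* of $Y$ into a Hilbert space $\mathcal H$ consists of Hilbert spaces $\mathcal H_x$, points $s(x)\in\mathcal H_x$ for $x\in Y$, and functions $\rho_\pm$, with the following property. For each $r$ there is a bounded set such that every $C$ of diameter less than $r$ in its complement carries bijective affine isometries $t_C(x):\mathcal H_x\to\mathcal H$, for $x\in C$, satisfying:

* $\rho_-(\operatorname{dist}(x,y))\le\|t_C(x)s(x)-t_C(y)s(y)\|\le\rho_+(\operatorname{dist}(x,y))$ for $x,y\in C$;
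* $t_C(x)t_{C'}(x)^{-1}$ does not depend on $x\in C\cap C'$.

Both assembly maps are natural for coarse maps. We also use the following results about bounded geometry coarse disjoint unions $Y$ of finite spaces.

**(K1)** If $Y$ has a fibred coarse embedding into Hilbert space, then $\mu_Y^{\max}$ is an isomorphism [CWY] and $\mu_Y$ is injective [F]. The same holds for asymptotically embeddable sequences of connected $d$-regular graphs [W, §5].

**(K2)** Under either hypothesis of (K1), if the class of a ghost projection lies in the image of $\mu_Y$, then it comes from $K_0$ of the compact operators. (A ghost is an operator whose matrix entries tend to zero.) This is the diagram chase of [HLS, FW], reproduced in [W, §5]: ghosts vanish in the reduced boundary crossed product, and the boundary assembly map is injective.

**(K3)** Finite asymptotic dimension implies coarse embeddability into Hilbert space, which implies that $\mu_Y$ is an isomorphism [Y].

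**(K4)** The map $\mu_Y$ is not surjective for expanders with girth tending to infinity [WY1]. The map $\mu_Y^{\max}$ is not surjective for box spaces of $SL_3(\mathbb Z)$ [WY2, §7].

**(K5)** There is a coarse disjoint union $Y$ of finite connected graphs of bounded degree such that $\ker\mu_Y^{\max}$, and hence $\ker\mu_Y$, contains an element of infinite order [O2, Theorem 1.1]. The reduced case was obtained first in [O1].

## 3. The probabilistic estimate

The following is a first moment calculation in the style of [B2] and [MN, Lemma 7.3]. Its purpose is to show that allowing $k$ extra edges gives failure probability $O(N^{-k})$. Put
$$c=1+(d+1)\log2,\qquad \delta=\exp(-8c).$$

**Lemma 1.** *There is $\eta>0$ such that, for each real $k\ge1$, a uniformly random $d$-regular graph on $N$ vertices satisfies the following with probability $1-O_{d,k}(N^{-k})$:*
$$e(S)<|S|+k+\frac{c|S|}{\log(N/|S|)}\quad\text{whenever }0<|S|<N,\tag{S}$$
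$$|\partial S|\ge\eta N\quad\text{whenever }\delta N\le|S|\le N/2.\tag{E}$$
*The graph is connected with probability $1-O_d(N^{-3/2})$. Hence the first assertion also holds for uniformly random connected $d$-regular graphs, and their number $g_N$ satisfies $g_N\asymp(dN-1)!!/(d!)^N$.*

*Proof.* Use the pairing model, a uniform perfect matching of $M=dN$ half-edges. Each simple graph arises from $(d!)^N$ matchings, and the probability of simplicity tends to a positive constant [B1]. So it suffices to prove (S) and (E) in this model.

Let $|S|=s$. If $e(S)\ge m$, then some set of $m$ half-edges of $S$ is matched into the other half-edges of $S$. There are at most $2^{ds}$ such sets. Expose their partners in turn. After $i$ successes, the next has conditional probability at most $(ds-2i-1)/(dN-2i-1)\le s/N$. Thus
$$\mathbb P(e(S)\ge m)\le2^{ds}(s/N)^m.$$
So (S) fails with probability at most
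$$\sum_{s}\Big(\frac{\mathrm eN}{s}\Big)^s2^{ds}\Big(\frac sN\Big)^{s+k}\mathrm e^{-cs}\le N^{-k}\sum_{s\ge1}s^k2^{-s}.$$

If $|\partial S|=b$, then removing $b$ half-edges of $S$ leaves $w=ds-b$ half-edges matched among themselves. For a given set of even size $w$, this has probability
$$\binom{M/2}{w/2}\Big/\binom Mw\le\binom Mw^{-1/2}.$$
Let $h$ be the binary entropy function in natural units. The expected number of sets with given $s$ and $b$ is at most
$$\binom Ns\binom Mb\binom M{ds-b}^{-1/2}\le\sqrt{M+1}\,\exp\Big(N\Big[h\big(\tfrac sN\big)+d\,h\big(\tfrac bM\big)-\tfrac d2h\big(\tfrac sN-\tfrac bM\big)\Big]\Big).$$
For $b=0$ and $\delta\le s/N\le1/2$, the square bracket is at most $-h(\delta)/2$. By uniform continuity it is at most $-h(\delta)/4$ for all $b\le\eta N$, if $\eta$ is small. Summing over $s$ and $b$ shows that (E) fails with exponentially small probability.

Finally, suppose that a disconnected simple graph satisfies (E), and (S) with $k=3/2$. Its smallest component has size $s$ with $4\le s<\delta N$. Then $3s/2\le e(S)<s+3/2+s/8$, so $s<4$. This is a contradiction. ∎

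**Standing assumption for Sections 4 and 5.** Assume (P), with exponent $k\in\mathbb N$. By Borel–Cantelli, almost surely all but finitely many $G_n$ satisfy (S) and (E). Fix such a sequence. The rest of the proof of Theorem A(1) is deterministic.

The sequence is an expander. Large sets are covered by (E). For $0<|S|\le\delta a_n$, (S) gives
$$|\partial S|=d|S|-2e(S)\ge\tfrac34|S|-2k.$$
Connectedness gives $|\partial S|\ge1$, so $(2k+1)|\partial S|\ge\frac34|S|$.

## 4. The fibred coarse embedding

For fixed $s$ and large $n$, (S) gives $e(S)\le|S|+k$ whenever $|S|\le s$. So the next proposition applies with $b=k+1$.

**Proposition 2.** *Let $(G_n)$ be finite connected graphs and let $b\in\mathbb N$. Suppose that for each $s$ and all large $n$, every connected subgraph of $G_n$ with at most $s$ vertices has cycle rank at most $b$. Then $\bigsqcup G_n$ has a fibred coarse embedding into Hilbert space, with $\rho_-(t)=\sqrt t$ and $\rho_+(t)=\sqrt{2^bt}$.*

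*Proof.* Choose integers $R_n\ge0$ tending to infinity such that connected subgraphs of $G_n$ with at most $(b+1)R_n$ vertices have cycle rank at most $b$. Fix $n$, and write $G=G_n$ and $R=R_n$.

*Step 1: clusters.* Call a cycle *short* if its length is at most $R$. Consider the spanning subgraph whose edges are those lying on short cycles. Call its components *clusters*.

Every cluster has cycle rank at most $b$. Indeed, a cluster with an edge can be built by adding short cycles one at a time, each meeting the previous union and containing a new edge. Each step raises the cycle rank and adds at most $R$ vertices. If the rank ever exceeded $b$, it would do so within $b+1$ steps, contrary to the choice of $R$.

*Step 2: random trees.* We use Karp's edge deletion trick; compare [GNRS]. Take a cycle of length $\ell$ in a connected graph and delete a uniformly random edge of it. The expected new distance between the ends of any original edge is at most
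$$(1-1/\ell)+(\ell-1)/\ell\le2.$$
So all distances at most double in expectation. Repeating this at most $b$ times gives, in each cluster, a random spanning tree in which the ends of every edge of the cluster have expected distance at most $2^b$.

*Step 3: a cover.* Collapse each cluster to a point and keep all other edges. This gives a connected multigraph $\bar G$, possibly with loops. Let $\tilde G\to G$ be the pullback of the universal cover of $\bar G$. It is a regular cover with deck group $\Lambda=\pi_1(\bar G)$, and it is obtained from a tree by replacing each vertex with a copy of a cluster.

Choose the trees of Step 2 independently in these copies, and keep all edges between copies. The result is a random spanning tree $T$ of $\tilde G$ with $\Lambda$-invariant law. Therefore $D(u,v)=\mathbb E\operatorname{dist}_T(u,v)$ is an invariant kernel of negative type, and
$$\operatorname{dist}_{\tilde G}\le D\le2^b\operatorname{dist}_{\tilde G}.$$
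Write $D(u,v)=\|f(u)-f(v)\|^2$, where $f:\tilde G\to\mathcal H=\ell^2$ is equivariant for an affine isometric action $\alpha$ of $\Lambda$.

*Step 4: trivializations.* This step follows the treatment of covers in [WY2, CWY]. Short cycles lie in clusters, so they lift to closed walks. By splitting at repeated vertices, so does every closed walk of length at most $R$.

Fix a lift $\hat x$ of each vertex $x$. Put $\mathcal H_x=\mathcal H$ and $s(x)=f(\hat x)$. Given $C\subseteq G$ of diameter at most $R/3$, pick $o\in C$. For $x\in C$, lift a geodesic from $o$ to $x$, starting at $\hat o$, and call its endpoint $\sigma_C(x)$.

Geodesic triangles with vertices in $C$ lift to closed walks. So for $x,y\in C$, every geodesic from $x$ to $y$ lifts to a path from $\sigma_C(x)$ to $\sigma_C(y)$. It follows that $\sigma_C$ is isometric. By uniqueness of path lifting, $\sigma_C$ and $\sigma_{C'}$ differ on $C\cap C'$ by a single deck transformation.

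Write $\sigma_C(x)=g_C(x)\hat x$ and set $t_C(x)=\alpha(g_C(x))$. Then $t_C(x)s(x)=f(\sigma_C(x))$, and both conditions of the definition hold. At scale $r$, discard the finitely many $G_n$ that have $R_n<3r$ or lie within distance $r$ of another component. ∎

Fibred coarse embeddings restrict to subspaces, so (K1) gives Theorem A(1a).

## 5. Subspaces

We now prove Theorem A(1b). Write $Y_n=Y\cap G_n$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are (K3).

### Proof that (iv) implies (i)

Suppose $|Y_n|\ge\theta a_n$ for some $\theta>0$ and all $n$ in an infinite set $I$. Let $p_n$ be the projection onto the constants in $\ell^2(G_n)$, tensored with a fixed rank one projection. By expansion, $p=\bigoplus_{n\in I}p_n$ belongs to $C^*(X)$, and it is a ghost.

Elements of $C^*(X)$ are block diagonal modulo compact operators. Taking ranks of blocks gives the usual homomorphism $K_0(C^*(X))\to\prod\mathbb Z/\bigoplus\mathbb Z$. It kills the classes of compact projections but not $[p]$. By (K2), $[p]$ is not in the image of $\mu_X$.

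Now consider
$$v=\bigoplus_{n\in I}(a_n/|Y_n|)^{1/2}\,1_{Y}\,p_n\in C^*(X).$$
It satisfies $v^*v=p$ and $vv^*\in1_YC^*(X)1_Y=C^*(Y)$. So the inclusion $Y\subseteq X$ sends $[vv^*]$ to $[p]$. By naturality, $[vv^*]$ is not in the image of $\mu_Y$. ∎

### Proof that (i) implies (ii)

We decompose sparse graphs by removing long paths, as in [ABLT].

**Lemma 3.** *Let $q\in\mathbb N$ and $\ell=2q+1$. Let $H$ be a finite graph with $e(S)\le(1+\frac1{6\ell})|S|+k$ for all vertex sets $S$. Then there is a vertex set $\Sigma$ such that $H-\Sigma$ is a forest, and $\Sigma$ is a union of pieces of $H$-diameter at most $6\ell k$ at mutual $H$-distance greater than $q$.*

*Proof.* Induct on the number of vertices. If a vertex has degree at most $1$, delete it and apply induction. Restoring it creates no cycle and changes no distance between the other vertices.

Suppose there is a path of $\ell$ vertices, all of degree $2$ in $H$. Delete these vertices, apply induction, and add the midpoint of the path as a new piece. Every cycle meeting the path contains the midpoint. The midpoint is at distance greater than $q$ from all old vertices. A path between old vertices that uses a new vertex has length greater than $q$. So the conclusion holds.

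In the remaining case we show that each component has at most $6\ell k$ vertices, so that the components can serve as the pieces. A component that is a cycle has fewer than $\ell$ vertices. In any other component, with $v$ vertices and $e$ edges, suppress the vertices of degree $2$. The resulting multigraph has minimum degree at least $3$, so it has at most $3(e-v)$ edges. Each represents at most $\ell$ original edges. Hence
$$v\le e\le3\ell(e-v)\le v/2+3\ell k,$$
and $v\le 6\ell k$. ∎

An *$r$-chain* is a sequence of points with consecutive distances at most $r$. To prove (ii), we need for each integer $r\ge1$ a two-colouring of $Y$ whose monochromatic $r$-chains have uniformly bounded diameter.

Let $H_n$ be the subgraph of $G_n$ induced on the $r$-neighbourhood of $Y_n$. By (i), $|H_n|=o(a_n)$. So by (S), Lemma 3 applies to $H=H_n$ with $q=8r$, for all large $n$.

Root each tree of $H-\Sigma$. Colour its vertices red or blue according to the parity of $\lfloor\text{depth}/r\rfloor$. A monochromatic $r$-chain for the forest metric stays within the depths $[jr,(j+1)r)$ for some $j$. Its points have a common ancestor at depth $\max(0,(j-1)r)$, so its diameter is at most $4r$.

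Now colour the whole closed $r$-neighbourhood $\Sigma^+$ of $\Sigma$ in $H$ red. A path of length at most $r$ starting outside $\Sigma^+$ avoids $\Sigma$. So monochromatic $r$-chains of $H$ that avoid $\Sigma^+$ still have diameter at most $4r$.

A red $r$-chain cannot meet the $r$-neighbourhoods of two different pieces. Otherwise some two pieces would be within distance $2r+4r+2r=q$. Hence every monochromatic $r$-chain in $H$ has diameter at most $6\ell k+12r$.

An $r$-chain in $Y_n$ is an $r$-chain in $H_n$, and $\operatorname{dist}_{G_n}\le\operatorname{dist}_{H_n}$. So these colourings work on $Y_n$ for all large $n$. The remaining points form a finite set and may be coloured arbitrarily. This completes the proof of Theorem A(1). ∎

## 6. Universality when (P) fails

**Lemma 4.** *For each $\Delta$ there is $L$ with the following property. For every finite connected graph $W$ of maximum degree at most $\Delta$, there are a finite connected $d$-regular graph $\hat W$ and a surjection $\pi:\hat W\to W$ with*
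$$\operatorname{dist}(\pi x,\pi y)\le\operatorname{dist}(x,y)\le L\big(\operatorname{dist}(\pi x,\pi y)+1\big).$$
*Moreover, $\hat W$ has an edge $uv$ with $\pi u=\pi v$ whose deletion preserves these inequalities.*

*Proof.* Fix a connected $d$-regular graph $A$ with a matching of size $\Delta+1$ that shares no edge with some spanning tree. Any sufficiently large $A$ will do, since more than $|A|/2$ edges lie outside a spanning tree. Put $L=|A|$.

Take a copy $A_w$ for each vertex $w$ of $W$, and let $\pi$ collapse $A_w$ to $w$. For each edge $ww'$, choose unused matching edges $xy$ of $A_w$ and $x'y'$ of $A_{w'}$, and replace them by $xx'$ and $yy'$. Degrees are unchanged. Each copy keeps its spanning tree, which gives the inequalities. Let $uv$ be any matching edge that remains unused. ∎

Write $F(W)=\hat W-uv$.

**Lemma 5.** *If (P) fails, then almost surely each graph $F(W)$ is isomorphic to a subgraph of infinitely many $G_n$.*

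*Proof.* Let $F=F(W)$ have $m$ vertices, so $dm$ is even. For large admissible $N$, place $F$ on the first $m$ of $N$ labels. Take any connected $d$-regular graph on the other labels, delete its lexicographically first edge $xy$, and add the edges $xu$ and $yv$.

The result is a connected simple $d$-regular graph containing $F$, and the original graph can be recovered from it. By Lemma 1, a random connected $d$-regular graph on $N$ vertices therefore contains $F$ with probability at least
$$g_{N-m}/g_N\ge c_FN^{-dm/2},$$
where $c_F>0$. Since $\sum a_n^{-dm/2}=\infty$, the second Borel–Cantelli lemma applies. There are only countably many graphs $F$. ∎

*Proof of Theorem A(2).* Fix a sequence satisfying the conclusion of Lemma 5. Let $W=\bigsqcup W_j$, where the $W_j$ are finite connected graphs of maximum degree at most $\Delta$. Choose $0=n_0<n_1<n_2<\cdots$ with $F(W_j)\subseteq G_{n_j}$.

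Extend $\pi:F(W_j)\to W_j$ to $G_{n_j}$ by sending every other vertex to $\pi u=\pi v$. All vertices of $F(W_j)$ except $u$ and $v$ already have degree $d$. So every edge not in $F(W_j)$ is collapsed to a point, and the extension is $1$-Lipschitz. For $n_{j-1}<n<n_j$, send all of $G_n$ to one vertex of $W_j$. This defines $\pi:X\to W$.

Choose sections $W_j\to F(W_j)$ of $\pi$. They are $2L$-Lipschitz and define a map $\iota:W\to X$ with $\pi\iota=\mathrm{id}$. Both $\pi$ and $\iota$ are finite-to-one and uniformly Lipschitz on components, so both are coarse maps.

By naturality, the kernel and cokernel of $\mu_W$ are direct summands of those of $\mu_X$, and likewise for the maximal maps. So (K4) shows that neither map for $X$ is surjective, and (K1) then rules out both kinds of embedding. Finally, (K5) gives (2b). ∎

## 7. Finite unions

We prove Theorem B(1) using partitions of unity, as in [DG] and [W, §3]. Willett's argument needs the two subspaces to have a large overlap. We create an overlap by thickening one subspace, by a different amount at each scale.

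Let $X_n=A_n\cup B_n$, where $(A_n)$ and $(B_n)$ are asymptotically embeddable in the subspace metrics. Let $K_n^A$ and $K_n^B$ be their kernels, with common $\rho_\pm$ and $R_n$. We may assume $A_n\ne\emptyset$. Let $\pi:X_n\to A_n$ be a nearest point map.

Put $m_j=j2^{j+1}$. For $j\ge1$, choose $t_j>0$ with $t_j\rho_+(j+2m_j)\le2^{-j-1}$. On $X_n$ define
$$\theta_j(x)=\tfrac\pi2\min\{1,\operatorname{dist}(x,A_n)/m_j\},$$
$$\kappa_j(x,y)=\cos\theta_j(x)\cos\theta_j(y)\,\mathrm e^{-t_jK_n^A(\pi x,\pi y)}+\sin\theta_j(x)\sin\theta_j(y)\,\mathrm e^{-t_jK_n^B(x,y)}.$$
The first term vanishes unless $x$ and $y$ are within $m_j$ of $A_n$. The coefficient of the second vanishes unless $x,y\in B_n$, and the term is then read as zero.

We have $0\le\kappa_j\le1$ and $\kappa_j(x,x)=1$. By Schoenberg's theorem, $\kappa_j$ is of positive type on sets of diameter at most $R_n-2m_j$.

Write $\tau=\operatorname{dist}(x,y)$. If $\tau\le j$, then
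$$1-\kappa_j(x,y)\le1-\cos\big(\theta_j(x)-\theta_j(y)\big)+t_j\rho_+(j+2m_j)\le2^{-j}.$$
If $\tau\ge2m_j$, then $\kappa_j(x,y)\le\exp(-t_j\rho_-(\tau-2m_j))$. So there are $s_j\ge j$, independent of $n$, such that $\kappa_j(x,y)\le1/2$ whenever $\tau\ge s_j$.

Choose integers $J_n\ge0$ tending to infinity with $2m_{J_n}\le R_n/2$, and set
$$K_n(x,y)=\sum_{j=1}^{J_n}\big(1-\kappa_j(x,y)\big)+\#\{j>J_n:s_j\le\tau\}.$$
The estimates above give
$$\tfrac12\#\{j:s_j\le\tau\}\le K_n(x,y)\le\tau+1.$$
On sets of diameter at most $\min(J_n,R_n/2)$, the counting term vanishes and $K_n$ is of negative type. So $(X_n)$ is asymptotically embeddable. ∎

## 8. Asymptotic embeddability does not imply fibred coarse embeddability

A fibred coarse embedding gives a flat bundle, and flat bundles over simply connected complexes are trivial. We therefore make an expander simply connected by attaching discs far apart from one another.

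**Construction.** Let $(E_n)$ be connected regular expanders of a fixed degree, with girth tending to infinity [LPS]. Fix $n$, and list the isometrically embedded cycles of $E_n$ as $C_1,\dots,C_J$. Let $B_n$ be the Cartesian product of $E_n$ with the path $\{0,\dots,Jn\}$.

For $\ell\ge3$, define a graph $D_\ell$ as follows. Take the Cartesian product of the cycle $\mathbb Z/\ell$ with the path $\{0,\dots,\ell\}$. For $0<i<\ell/2$, join $(i,\ell)$ to $(-i,\ell)$ if they are not already adjacent. These chords cut the top cycle into triangles and quadrilaterals. So $D_\ell$ is the $1$-skeleton of a disc whose boundary is the bottom cycle and whose faces have length at most $4$.

Form $Z_n$ from $B_n$ by gluing, for each $j$, the bottom cycle of a copy of $D_{|C_j|}$ to $C_j\times\{jn\}$. The graphs $Z_n$ have uniformly bounded degree.

The bottom cycle is isometric in $D_\ell$, because a path between bottom vertices that uses a chord has length greater than $2\ell$. The attaching cycles are also isometric in $B_n$. Replacing excursions by arcs of these cycles shows that $B_n$ and all the discs are isometrically embedded in $Z_n$. Distinct discs are at distance at least $n$.

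**Claim 1.** *$(Z_n)$ is asymptotically embeddable.*

Let $|i|$ be the distance from $i$ to $0$ in $\mathbb Z/\ell$. The map $(i,t)\mapsto(|i|,t)$ from $D_\ell$ to $(\mathbb Z^2,\ell^1)$ is $1$-Lipschitz. On each half
$$D_\ell^\pm=\{(\pm i,t):0\le i\le\ell/2,\ 0\le t\le \ell\}$$
it is a bijection onto a rectangle with a $1$-Lipschitz inverse, hence an isometry. Let $Z_n^\pm$ be the union of the corresponding halves of all the discs, so that $Z_n=B_n\cup Z_n^+\cup Z_n^-$.

A subset of $Z_n^\pm$ of diameter less than $n$ is isometric to a subset of $\mathbb Z^2$. A subset of $B_n$ of diameter less than a third of the girth of $E_n$ lifts isometrically to the product of a tree and a path, as in Step 4 of Proposition 2. In both cases the metric is of negative type. So each of the three sequences is asymptotically embeddable, with the metric itself as kernel. Theorem B(1) proves the claim.

**Claim 2.** *Filling all cycles of length at most $4$ makes $Z_n$ simply connected.*

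Fill the product squares of $B_n$ and the faces of the discs. The result is homotopy equivalent to $E_n$ with a disc attached along each $C_j$. If this complex were not simply connected, take a shortest closed walk in $E_n$ that is non-contractible in it. This walk is an isometric cycle, since otherwise a repeated vertex or a shortcut would split it into two shorter closed walks. But every isometric cycle has been filled.

**Claim 3.** *$\bigsqcup Z_n$ has no fibred coarse embedding into Hilbert space.*

Suppose it has one, and fix an integer $r\ge2$. Take $n$ so large that $E_n$ has girth greater than $2r$ and the trivializations exist on all subsets of $Z_n$ of diameter at most $r$.

For $\operatorname{dist}(x,y)\le r$, put
$$T_{xy}=t_C(x)^{-1}t_C(y):\mathcal H_y\to\mathcal H_x,$$
where $C$ is any set of diameter at most $r$ containing $x$ and $y$. The compatibility condition makes this independent of $C$. Hence $T_{xy}T_{yz}=T_{xz}$ whenever $\{x,y,z\}$ has diameter at most $r$.

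In particular, the product of these maps around a cycle of length at most $4$ is the identity. By Claim 2, the same holds around every closed walk. Transport to a base vertex $o$ therefore gives affine isometries $U_x:\mathcal H_x\to\mathcal H_o$ with $U_y=U_xT_{xy}$ for every edge $xy$. Composing along a geodesic extends this identity to all pairs at distance at most $r$. So $f(x)=U_xs(x)$ satisfies
$$\rho_-(\operatorname{dist}(x,y))\le\|f(x)-f(y)\|\le\rho_+(\operatorname{dist}(x,y))\quad\text{whenever }\operatorname{dist}(x,y)\le r.$$

Restrict $f$ to the isometric copy $E_n\times\{0\}$, and let $\bar f$ be its mean there. The Poincaré inequality for expanders gives
$$\frac1{|E_n|}\sum_x\|f(x)-\bar f\|^2\le c_0\,\rho_+(1)^2,$$
with $c_0$ independent of $n$ and $r$. By regularity and the girth assumption, all spheres of radius $r$ in $E_n$ have the same positive size. Averaging $\|f(x)-f(y)\|^2$ over pairs at distance $r$ therefore gives
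$$\rho_-(r)\le2\sqrt{c_0}\,\rho_+(1).$$
This holds for every $r$, contradicting $\rho_-(r)\to\infty$.

**Passing to regular graphs.** Let $\hat Z_n$ be the $d$-regular graphs given by Lemma 4. Pulling the kernels back along $\pi$ shows that $(\hat Z_n)$ is asymptotically embeddable. A fibred coarse embedding of $\bigsqcup\hat Z_n$ would pull back to $\bigsqcup Z_n$ along sections of $\pi$, which are uniformly bi-Lipschitz. This would contradict Claim 3, so Theorem B(2) is proved. ∎
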